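\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pr}{\operatorname{pr}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\kf{\mathfrak{k}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\sfr{\mathfrak{s}}
\def\1{{\bf1}}
\def\oline{\overline}

\title[Polar decomposition]
{An elementary proof of the polar decomposition of real spherical spaces}
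\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 22F30, 22E15}
\keywords{spherical space, polar decomposition}

\begin{document}

\begin{abstract}
Let $G$ be an algebraic real reductive group and $H$ a closed subgroup such that
a minimal parabolic subgroup $P=MAN$ has an open orbit on $G/H$. We prove that
$G=KAFH$, with $K$ a maximal compact subgroup and $F$ a finite set. This sharpens
the polar decomposition of Knop, Kr\"otz, Sayag and Schlichtkrull. The proof
consists in maximizing one explicit function along the orbits of $K$. It uses
neither a compactification nor the local structure theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with polar coordinates on a homogeneous space $Z=G/H$ of an
algebraic real reductive group $G$. We assume that $Z$ is {\it real spherical},
which means that $PH$ is open in $G$ for some minimal parabolic subgroup $P$.

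For symmetric spaces such coordinates are provided by the generalized Cartan
decomposition \cite{FJ}, \cite{Ross}. For algebraic real spherical spaces, Knop,
Kr\"otz, Sayag and Schlichtkrull \cite[Thm.~1.1]{KKSS} found a Levi decomposition
$P=MA\ltimes N$, a compact set $\Omega$ and a finite set $F$ with
\begin{equation}\label{weak}
G=\Omega AFH.
\end{equation}
Their proof enlarges $H$, embeds the resulting quotient in a compact space with
only one closed orbit, and applies the local structure theorem of \cite{KKS} both
to $Z$ and near that orbit. Knop and Kr\"otz \cite{KK} extended (\ref{weak}) to
local fields of characteristic zero, within a general theory of equivariant
embeddings. For reductive $H$, a Cartan decomposition conjectured by Kobayashi was
established by Tanaka \cite{Tanaka}.

We give a short proof of (\ref{weak}). It shows in addition that $\Omega$ can be
taken to be a maximal compact subgroup, and that $H$ need not be algebraic.

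\begin{theorem}[Polar decomposition]\label{mainthm}
Let $G$ be an algebraic real reductive group, $H$ a closed subgroup, and $P$ a
minimal parabolic subgroup for which $PH$ is open. Let $K$ be any maximal compact
subgroup of $G$ and $P=MAN$ the corresponding Langlands decomposition. Then there
is a finite set $F\subset G$ such that
$$G=KAFH.$$
The double cosets $PxH$, $x\in F$, are open and pairwise distinct.
\end{theorem}

The idea is as follows. From the Pl\"ucker coordinates of $\Ad(g)\hf$ we form a
function $f\geq0$ on $G$ which transforms by a character under $P\times H$, and
which is positive exactly on the open double cosets. The derivatives of $\log f$
along $\af+\nf$ are constant. At a point where $f$ is maximal on a coset $Kg$, the
derivatives along $\kf$ vanish. Since $\gf=\kf+\af+\nf$, all these maximum points
lie in a single fibre $S$ of $d\log f$. A dimension count shows that $S$ is a
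finite union of sets $MAxH$, and the theorem follows.

Several ingredients have a history. The map $d\log f$ and its fibres come from
Knop's proof of the local structure theorem \cite[Thm.~2.3]{Knop} and its real
version \cite{KKS}. Degenerations of $\hf$ in the Grassmannian were studied by
Brion \cite{Brion} and by Kuit and Sayag \cite{KS}. A function very close to $f$
occurs in the proof of \cite[Lemma~5.9]{KKSS}, where it is constructed with the help
of the local structure theorem. Taking an extremum over a compact group is the
device by which Hunt \cite{Hunt} proved the conjugacy of maximal tori. Our
contribution is to obtain the slice $S$ directly from $f$, and to observe that it
meets every $K$-orbit.

The slice is constructed in Section \ref{S:slice}, and Theorem \ref{mainthm} is
proved in Section \ref{S:polar}. Section \ref{S:cone} is a supplement, in which the
same maximum is used to replace $A$ by the compression cone. The compactifications
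of \cite[Thm.~1.2]{KKSS} are not needed, and we do not reprove their existence.

\section{Real spherical spaces}

\subsection{Notation}

As in \cite{KKSS}, $G$ is an open subgroup of $G_\C(\R)$, where $G_\C$ is a
connected reductive algebraic group defined over $\R$. Gothic letters stand for Lie
algebras. For the structure theory of $G$ we refer to \cite[Ch.~VI--VII]{Knapp}.

Let $H$, $P$ and $K$ be as in Theorem \ref{mainthm}, and let $\theta$ be the Cartan
involution of $K$. Then $MA=P\cap\theta(P)$, $M=Z_K(\af)$, and
$$G=PK,\qquad \gf=\kf\oplus\af\oplus\nf=\oline\nf\oplus\pf,$$
where $\oline\nf=\theta(\nf)$. We write $\Sigma^+$ for the set of roots of $\af$ in
$\nf$ and $\gf^\alpha$ for the root spaces. Fix an $\Ad(G)$-invariant symmetric form
$\kappa$ on $\gf$ such that $-\kappa(\cdot,\theta\,\cdot)$ is an inner product. Then
$\af$ is $\kappa$-orthogonal to $\kf+\nf$.

Put $d=\dim\hf$ and $\hf_g=\Ad(g)\hf$ for $g\in G$. The double coset $PgH$ is open
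if and only if $\pf+\hf_g=\gf$.

\subsection{Regular functions}

A function on $G$ is {\it regular} if it is the restriction of a regular function
on $G_\C$. We use two standard facts.
\begin{itemize}
\item[(A)] A regular function which vanishes on a non-empty open subset of $G$
vanishes on $G_\C$. This holds because $G_\C$ is connected.
\item[(B)] The complement in $G$ of the zero set of a regular function has finitely
many connected components. This holds for every semi-algebraic set
\cite[Thm.~2.4.5]{BCR}.
\end{itemize}

\section{A slice for the open orbits}\label{S:slice}

\subsection{Initial terms}

Choose $X_0\in\af$ such that $\alpha(X_0)>0$ for all $\alpha\in\Sigma^+$, and such
that distinct $\af$-weights of $\bigwedge^d\gf$ take distinct values at $X_0$. We
grade $\gf$ and $\bigwedge^d\gf$ by the eigenvalues of $X_0$. Thus
$$\oline\nf=\gf_{<0},\qquad \pf=\gf_{\geq0},\qquad \nf=\gf_{>0}.$$
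The {\it initial term} $\ini(v)$ of a vector $v\neq0$ is its non-zero homogeneous
component of lowest degree. Let $\sfr_g\subseteq\gf$ be the graded subspace spanned
by the initial terms of the non-zero elements of $\hf_g$. Fix
$0\neq w\in\bigwedge^d\hf$.

\begin{lemma}\label{initial}
For every $g\in G$ one has $\dim\sfr_g=d$ and
$$\dim(\sfr_g\cap\pf)=\dim(\hf_g\cap\pf),\qquad
\dim(\sfr_g\cap\nf)=\dim(\hf_g\cap\nf).$$
Moreover, $\sfr_g=\{Y\in\gf\mid Y\wedge\ini(g\cdot w)=0\}$.
\end{lemma}

\begin{proof}
The part of degree $c$ of $\sfr_g$ is isomorphic to
$(\hf_g\cap\gf_{\geq c})/(\hf_g\cap\gf_{>c})$. Summing over all $c$, over $c\geq0$
and over $c>0$ gives the three dimensions.

Choose $Y_1,\dots,Y_d\in\hf_g$ whose initial terms form a basis of $\sfr_g$. The
product $\ini(Y_1)\wedge\dots\wedge\ini(Y_d)$ is non-zero, and so it is the initial
term of $Y_1\wedge\dots\wedge Y_d$. The latter is therefore a non-zero multiple of
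$g\cdot w$. This gives the last assertion.
\end{proof}

\subsection{An equation for the non-open orbits}

Let $V\subseteq\bigwedge^d\gf$ be the span of $G\cdot w$, and let $\lambda\in\af^*$
be the weight of $V$ of lowest degree. Denote by $\pr\colon V\to V_\lambda$ the
projection along the other weight spaces. With the $K$-invariant Euclidean norm
that $\bigwedge^d\gf$ inherits from $\gf$, we define
$$\phi(g):=\pr(g\cdot w),\qquad f(g):=\|\phi(g)\|^2\qquad(g\in G).$$
The function $f$ is regular, and it is not identically zero because $G\cdot w$
spans $V$. If $f(g)\neq0$, then $\phi(g)=\ini(g\cdot w)$.

The projection $\pr$ commutes with $MA$. It is $N$-invariant, since $\nf$ raises
degrees. With $\chi(h)=\det(\Ad(h)|_\hf)$ we thus have
\begin{equation}\label{equiv}
\begin{aligned}
\phi(man\,g\,h)&=a^\lambda\chi(h)\,m\cdot\phi(g),\\
f(man\,g\,h)&=a^{2\lambda}\chi(h)^2f(g)
\end{aligned}
\end{equation}
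for $man\in P$, $g\in G$ and $h\in H$.

Define $X_\lambda\in\af$ by $\kappa(X_\lambda,X)=2\lambda(X)$ for $X\in\af$, and let
$\nf_\lambda$ be its centralizer in $\nf$. This is the sum of the $\gf^\alpha$ with
$\alpha\in\Sigma^+$ and $\lambda(\alpha^\vee)=0$.

\begin{prop}\label{open}
Let $g\in G$.
\begin{enumerate}
\item $f(g)\neq0$ if and only if $PgH$ is open.
\item If $f(g)\neq0$, then $\dim(\hf_g\cap\nf)\geq\dim\nf_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The zero set of $f$ is a union of double cosets, and by (A) it has no interior
points. Hence $f$ has no zeros on an open double coset.

Now suppose that $f(g)\neq0$. By Lemma \ref{initial}, $\pf+\hf_g=\gf$ holds if and
only if $\pf+\sfr_g=\gf$. As $\sfr_g$ is graded, this means that
$\oline\nf\subseteq\sfr_g$. By the same lemma, this inclusion is equivalent to
\begin{equation}\label{wedge}
Y\wedge\phi(g)=0\qquad\text{for all }Y\in\oline\nf.
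\end{equation}
In particular (\ref{wedge}) holds on the open set $PH$. By (A) it holds on all of
$G$, and (1) follows.

(2) By Lemma \ref{initial} it is enough to show that
$\nf_\lambda\subseteq\sfr_g$. Let $\alpha\in\Sigma^+$ with
$\lambda(\alpha^\vee)=0$, and let $0\neq E\in\gf^\alpha$. A multiple
$E'\in\gf^{-\alpha}$ of $\theta(E)$ makes $(E,\alpha^\vee,E')$ an
$\mathfrak{sl}_2$-triple. The vector $\phi(g)\in V_\lambda$ is annihilated by
$\alpha^\vee$, and also by $E'$, because $\lambda-\alpha$ is not a weight of $V$. In
a finite dimensional $\mathfrak{sl}_2$-module, a lowest weight vector of weight zero
is invariant. Hence $E\cdot\phi(g)=0$. Applying $E$ twice to the relation
$E'\wedge\phi(g)=0$ from (\ref{wedge}) we get
$$0=[E,[E,E']]\wedge\phi(g)=-2E\wedge\phi(g).$$
Thus $E\in\sfr_g$.
\end{proof}

\subsection{The slice}

Let $G'=\{g\in G\mid f(g)>0\}$. By Proposition \ref{open}, $G'$ is the disjoint
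union of the open double cosets. Each of them is then a union of components of
$G'$, so by (B) they are finite in number.

Define $\mu\colon G'\to\gf$ by
$$\kappa(\mu(g),Y)=\frac{d}{dt}\Big|_{t=0}\log f(\exp(tY)g)\qquad(Y\in\gf).$$
By (\ref{equiv}), $f(\exp(tY)pgh)$ is a constant multiple of
$f(\exp(t\Ad(p)^{-1}Y)g)$. Hence
\begin{equation}\label{mu}
\mu(pgh)=\Ad(p)\mu(g)\qquad(p\in P,\ g\in G',\ h\in H).
\end{equation}
The slice is the set
$$S:=\{x\in G'\mid\mu(x)=X_\lambda\}.$$

\begin{lemma}\label{slice}
Let $x\in S$. Then $\hf_x\cap\nf=\nf_\lambda$ and $S\cap PxH=MAxH$.
\end{lemma}

\begin{proof}
For $Y\in\nf$ the nilpotent operator $\ad Y$ has the same kernel as
$e^{\ad Y}-1$. Since $MA$ fixes $X_\lambda$, it follows from (\ref{mu}) that
\begin{equation}\label{crit}
ma\exp(Y)xh\in S\iff Y\in\nf_\lambda
\end{equation}
for $ma\in MA$, $Y\in\nf$ and $h\in H$.

If $Y\in\hf_x\cap\nf$, then $\exp(Y)x\in xH\subseteq S$, and so
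$Y\in\nf_\lambda$. Thus $\hf_x\cap\nf\subseteq\nf_\lambda$, and Proposition
\ref{open}(2) forces equality. Consequently $\exp(\nf_\lambda)x\subseteq xH$, and
the second assertion follows from (\ref{crit}).
\end{proof}

\section{Polar decomposition}\label{S:polar}

\begin{lemma}\label{max}
Let $g\in G$, and let $x$ be a point at which $f$ attains its maximum on the compact
set $Kg$. Then $x\in S$.
\end{lemma}

\begin{proof}
Since $PKg=G$, the function $f$ does not vanish identically on $Kg$. Hence
$x\in G'$. By maximality $\kappa(\mu(x),Y)=0$ for $Y\in\kf$. By (\ref{equiv}),
$\kappa(\mu(x),Y)$ equals $2\lambda(Y)$ for $Y\in\af$ and $0$ for $Y\in\nf$. The
form $\kappa(X_\lambda,\cdot)$ takes the same values on these three subspaces. As
$\gf=\kf+\af+\nf$, we conclude that $\mu(x)=X_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose one point of $S$ in each of the finitely many open double cosets which meet
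$S$, and let $F$ be the set of these points. Lemma \ref{slice} gives $S=MAFH$, and
Lemma \ref{max} gives $G=KS$. Since $M\subseteq K$, we obtain $G=KAFH$.
\end{proof}

\begin{ex}
Let $G=\operatorname{SL}(2,\R)$ and $H=\operatorname{SO}(1,1)$, with $P$ upper
triangular and $K=\operatorname{SO}(2)$. The orbit $G\cdot w$ is the hyperboloid of
matrices $\left(\begin{smallmatrix}u&v\\ s&-u\end{smallmatrix}\right)$ with
$u^2+vs=1$, and $f$ is a multiple of $s^2$. The slice is given by $u=0$. It is the
hyperbola $vs=1$, whose two branches are $A$-orbits, and $F$ has two elements.
\end{ex}

The part of $A$ which lies in $H$ can be omitted from the decomposition. This gives
the more precise form of (\ref{weak}) stated in \cite[Thm.~4.3]{KKSS}, again with
$\Omega=K$.

\begin{cor}
Let $\af_Z\subseteq\af$ be a subspace with $\af=\af_Z+(\af\cap\hf)$, and put
$A_Z=\exp\af_Z$. Then $G=KA_ZFH$.
\end{cor}

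\begin{proof}
It suffices to show that every $X\in\af\cap\hf$ lies in $\hf_x$ for all $x\in S$. We
have $X\in\sfr_\1$, so $X\wedge\phi(\1)=0$. Since $M$ fixes $X$, (\ref{equiv}) shows
that $X\wedge\phi$ vanishes on $PH$, and hence on $G$. Therefore $X\in\sfr_x$, that
is, $X+Y\in\hf_x$ for some $Y\in\nf$. By (\ref{mu}) the one-parameter subgroup of
$P$ generated by $X+Y$ fixes $X_\lambda$. Hence $Y\in\nf_\lambda\subseteq\hf_x$, and
so $X\in\hf_x$.
\end{proof}

\section{The compression cone and the refined decomposition}\label{S:cone}

So far we have used only that the maximum is a critical point. Its maximality also
restricts the position of the $A$-component. In this section $H$ is assumed to be
algebraic, and $H_{\C,0}\subseteq G_\C$ denotes the connected algebraic subgroup
with Lie algebra $\hf_\C$.

\subsection{The cone}

Let $\Pc$ be the set of non-zero real regular functions $q$ on $G$ such that
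$$q(man\,g\,h)=a^{\lambda_q}\psi_q(h)q(g)$$
for some $\lambda_q\in\af^*$ and some character $\psi_q$ of $H$. Then $f\in\Pc$. Fix
$x\in S$. Decomposing the function $g\mapsto q(gx)$ into weight vectors for right
translation by $A$, we obtain a finite expansion
\begin{equation}\label{expand}
q(gax)=a^{\lambda_q}\sum_{\nu\in\Lambda_q}a^\nu q_\nu(g)\qquad(g\in G,\ a\in A).
\end{equation}
The $q_\nu$ are linearly independent regular functions, and they transform on the
left under $P$ in the same way as $q$. We put
$$\af_Z^-:=\{X\in\af\mid\nu(X)\leq0\text{ for all }q\in\Pc,\ \nu\in\Lambda_q\}$$
and $A_Z^-:=\exp\af_Z^-$. With $xH$ as the base point of $Z$, this is the {\it
compression cone} of \cite[Sect.~5.1]{KKSS}, pulled back to $\af$. The divisibility
argument in the next proof is taken from \cite[Lemma~5.7]{KKSS}.

\begin{lemma}\label{cone}
Let $q\in\Pc$.
\begin{enumerate}
\item $0\in\Lambda_q$, and each non-zero $\nu\in\Lambda_q$ is a sum of positive
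roots.
\item $\Lambda_q$ does not depend on $x\in S$.
\item $\af_Z^-=\{X\in\af\mid\nu(X)\leq0\text{ for all }\nu\in\Lambda_f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $PxH$ is open, $q(x)\neq0$. Taking $g=\1$ in (\ref{expand}) gives
$0\in\Lambda_q$. For $Y\in\oline\nf$ we have
$$\sum_\nu a^\nu q_\nu(\exp Y)=q\big(\exp(\Ad(a)^{-1}Y)\,x\big).$$
The right side is a polynomial in $\Ad(a)^{-1}Y$, and $\Ad(a)^{-1}$ acts on
$\gf^{-\alpha}$ by $a^\alpha$. Since $P\exp(\oline\nf)$ is open, no $q_\nu$ vanishes
identically on $\exp(\oline\nf)$. This proves (1).

For (2) and (3) we extend all regular functions to $G_\C$. Lemma \ref{initial} and
(\ref{wedge}) remain valid over $\C$. Hence $f(g)\neq0$ implies that
$P_\C gH_{\C,0}$ is open. As $G_\C$ is irreducible, the only open double coset is
$\mathcal O=P_\C H_{\C,0}$. Every $q\in\Pc$ is an eigenfunction for the connected
group $P_\C\times H_{\C,0}$, and so has no zeros on $\mathcal O$. In particular
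$\mathcal O=\{f\neq0\}$.

(2) Let $x,y\in S$. Both lie in $\mathcal O$, so $y=l\exp(Y)xh$ with
$l\in Z_{G_\C}(\af)$, $Y\in\nf_\C$ and $h\in H_{\C,0}$. The map $\mu$ extends
holomorphically to $\mathcal O$, and (\ref{mu}) persists. As in (\ref{crit}) we get
$Y\in(\nf_\lambda)_\C\subseteq(\hf_x)_\C$. Thus $y\in lxH_{\C,0}$, and $q(gay)$ is a
fixed non-zero multiple of $q(glax)$. This gives (2).

(3) The zeros of $q$ in $G_\C$ are zeros of $f$. By the Nullstellensatz $f^r=qq'$
for some $r\geq1$ and some regular function $q'$, which then belongs to $\Pc$. For
$X\in\af$ let $\delta_q(X)=\max_{\nu\in\Lambda_q}\nu(X)$; this is non-negative by
(1). Put $a=\exp(tX)$ in (\ref{expand}) and compare leading terms as $t\to\infty$.
Since the ring of regular functions has no zero divisors, we find
$$\delta_q(X)+\delta_{q'}(X)=r\,\delta_f(X).$$
Hence $\delta_f(X)=0$ implies $\delta_q(X)=0$ for all $q\in\Pc$.
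\end{proof}

\subsection{The refined decomposition}

\begin{theorem}\label{fine}
Let $F\subset S$ be the finite set from Section \ref{S:polar}. There exists
$a_0\in A$ such that
$$G=KA_Z^-\,a_0F\,H.$$
\end{theorem}

\begin{proof}
Let $g\in G$. By Lemmas \ref{max} and \ref{slice}, the maximum of $f$ on $Kg$ is
attained at a point $m\,a\,x\,h$ with $m\in M$, $a\in A$, $x\in F$ and $h\in H$. Then
$f(kax)\leq f(ax)=a^{2\lambda}f(x)$ for all $k\in K$. By (\ref{expand}) this reads
$$0\leq\sum_{\nu\in\Lambda_f}a^\nu f_\nu(k)\leq f(x)\qquad(k\in K).$$
Because $G=PK$, the restrictions of the $f_\nu$ to $K$ are linearly independent. A
bound for a linear combination of them therefore bounds its coefficients. As $F$ is
finite, there is a constant $C$, independent of $g$, with $\nu(\log a)\leq C$ for
all $\nu\in\Lambda_f$.

By Lemma \ref{cone}(1) we can fix $t$ such that $t\nu(X_0)\geq C$ for all non-zero
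$\nu\in\Lambda_f$. Then $\log a-tX_0\in\af_Z^-$ by Lemma \ref{cone}(3). The theorem
follows with $a_0=\exp(tX_0)$.
\end{proof}

\begin{rmk}
Theorem \ref{fine} is a decomposition of the kind given in \cite[Thm.~5.13]{KKSS},
with $K$ in place of a finite union of translates of $K$. In that paper the finite
set next to $H$ is also normalized by means of a complex torus. We make no such
normalization of $a_0F$.
\end{rmk}

\end{document}
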